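\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}
\newcommand\ang[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[A short proof of Strichartz estimates]{A short proof of the Strichartz
estimates for shifted waves on non-trapping asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Strichartz estimates of Sire, Sogge, Wang
and Zhang for the shifted wave equation on non-trapping asymptotically
hyperbolic manifolds, in their full range, and of the resulting small data
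existence theorem. No description of the spectral measure is used. A Rellich
identity and Hardy's inequality lead to a bound for the resolvent between any
two unit balls, uniformly in a strip. This bound is enough to sum the classical
Strichartz estimates over unit time intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

This paper gives a simpler proof of the main results of Sire, Sogge, Wang and
Zhang \cite{SSWZ}. We show that their global Strichartz estimates follow from
the classical short-time ones and a single $L^2$ bound for the resolvent, and we
prove that bound directly.

\subsection{Background on Strichartz estimates}
For short times, waves on a smooth background obey the Euclidean Strichartz
estimates, by Kapitanski \cite{Kap} and Mockenhaupt--Seeger--Sogge \cite{MSS}.
On hyperbolic space the estimates are global and hold for more exponents; see
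Tataru \cite{T}, Metcalfe--Taylor \cite{MT} and Anker--Pierfelice--Vallarino
\cite{APV}.

On an asymptotically hyperbolic manifold, conjugate points can destroy the sharp
dispersive estimate. The proof in \cite{SSWZ} recovers it microlocally from the
high-energy parametrix and the spectral measure theorem of Chen--Hassell
\cite{CH1,CH2}. It treats low frequencies by a Kunze--Stein inequality, and the
double endpoint by sorting pairs of microlocal cutoffs into incoming and
outgoing ones, as in Hassell--Zhang \cite{HZ}. The later work on wave equations
in this setting \cite{SSWZ2,DW} also rests on \cite{CH2}, and we know of no
earlier proof that avoids it. None of these tools is used below.

\subsection{The setting}
Let $M$ be a compact manifold with boundary, of dimension $n\ge2$, with interior
$M^\circ$ and boundary defining function $x$. A metric $g$ on $M^\circ$ is
asymptotically hyperbolic if $\hat g=x^2g$ is a smooth metric on $M$ and, in a
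collar $\{x<x_1\}$,
\begin{equation}\label{metric}
g=\frac{dx^2+h(x)}{x^2},
\end{equation}
where $h(x)$ is a smooth family of metrics on $\partial M$. Such a metric is
complete and has bounded geometry. It is non-trapping if $x\to0$ at both ends of
every geodesic. Put
\[
\rho=\frac{n-1}2,\qquad H=-\Delta_g-\rho^2,\qquad
R(\lambda)=(H-\lambda^2)^{-1}\quad(\Im\lambda>0).
\]
Throughout we make the assumptions of \cite{SSWZ}:
\begin{quote}
(A) $(M^\circ,g)$ is asymptotically hyperbolic and non-trapping, and $H$ has no
eigenvalue and no resonance at $0$.
\end{quote}
The last condition means that the continuation of $R(\lambda)$, recalled in
Proposition \ref{prop:MM}, has no pole at $\lambda=0$. Under (A) we have
$H\ge0$, and we write $P=\sqrt H$.

\subsection{The main results about Strichartz estimates}
Call $(q,r,\mu)$ \emph{admissible} if $q\in[2,\infty]$, $r\in(2,\infty]$ and
$\mu>\max(s_w,s_e)$, where
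\[
s_w=n\Big(\frac12-\frac1r\Big)-\frac1q,\qquad
s_e=\frac{n+1}2\Big(\frac12-\frac1r\Big).
\]
Since $s_w\ge s_e$ exactly when
\begin{equation}\label{adm}
\frac2q\le(n-1)\Big(\frac12-\frac1r\Big),
\end{equation}
the admissible triples form the set $\Lambda_w\cup\Lambda_e$ of \cite{SSWZ}.
Fix a real even $\chi\in C_c^\infty(\R)$, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. We use the ordinary Sobolev norm
$\|f\|_{H^a}=\|\ang P^af\|_{L^2}$ and the norm
\[
\|f\|_{H^{a,b}_c}=\|(1-\chi)(P)P^af\|_{L^c}+\|\chi(P)P^bf\|_{L^c}
\]
of \cite{SSWZ}, with the subscript dropped when $c=2$.

\begin{theorem}[Homogeneous Strichartz estimate]\label{thm:h}
Assume {\rm(A)} and let $(q,r,\mu)$ be admissible. The solution of
$(\partial_t^2+H)u=0$ with $u(0)=u_0$, $\partial_tu(0)=u_1$ satisfies
\[
\|u\|_{L^q(\R;L^r(M^\circ))}\lesssim\|u_0\|_{H^\mu}+\|u_1\|_{H^{\mu-1}}.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{SSWZ} the data are measured in
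$H^{\mu,0}\times H^{\mu-1,-\epsilon}$ with $\epsilon>0$. As
$\|f\|_{H^a}\lesssim\|f\|_{H^{a,b}}$ for $b\le0$, Theorem \ref{thm:h} contains
that result and also allows $\epsilon=0$.
\end{remark}

\begin{theorem}[Inhomogeneous Strichartz estimate]\label{thm:ih}
Assume {\rm(A)}, let $(q,r,\mu)$ and $(\tilde q,\tilde r,\tilde\mu)$ be
admissible, and put $a=\mu+\tilde\mu-1$. If $I$ is an interval containing $0$,
the solution of $(\partial_t^2+H)u=F$ with $u(0)=\partial_tu(0)=0$ satisfies,
uniformly in $I$,
\begin{align}
\|u\|_{L^q(I;L^r)}&\lesssim\|F\|_{L^{\tilde q'}(I;H^{a,0}_{\tilde r'})},
\label{ih1}\\
\|u\|_{L^q(I;L^r)}&\lesssim
\|(1-\Delta_g)^{a/2}F\|_{L^{\tilde q'}(I;L^{\tilde r'})}.\label{ih2}
\end{align}
\end{theorem}

Estimate \eqref{ih1} is \cite[Theorem 1.2]{SSWZ}, including the double endpoint
$q=\tilde q=2$.

The proof uses the fact that admissibility is a strict inequality. At frequency
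$2^j$ we may simply add the local estimates over $2^{\delta j}$ unit time
intervals. For longer times it is enough to have a dispersive estimate with
rapid decay in $t$ and a loss of any fixed number of derivatives. Conjugate
points do not affect such an estimate. It follows from
\begin{equation}\label{key}
\|\one_BR(\lambda)\one_{B'}\|_{L^2\to L^2}\le C
\quad\text{for }|\Im\lambda|<c\text{ and all unit balls }B,B'.
\end{equation}
Weighted resolvent estimates normally deteriorate as the balls move to infinity.
The main observation of this paper is that an $H^1$ estimate on the compact
manifold $M$, combined with Hardy's inequality, gives \eqref{key} whenever $B$
is closer to $\partial M$ than $B'$. The symmetry of the resolvent gives the
other case.

Two substantial results are quoted: the fixed-frequency theory of
Mazzeo--Melrose, which is already needed to state (A), and the unit-time
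Strichartz estimates on $\R^n$. Neither involves non-trapping or long-time
propagation at high frequency. We also use the Christ--Kiselev lemma and
textbook facts about Sobolev spaces and semiclassical defect measures.

Several of the ingredients have a history. Passing from local to global
Strichartz estimates through energy decay goes back to Smith--Sogge \cite{SS},
and frequency-dependent time intervals are used for the Schr\"odinger equation
on related manifolds in \cite{BGH,HSTZ}. Non-trapping weighted resolvent bounds
are known on the real axis by Vodev \cite{Vo}, and in strips by Vasy \cite{Va}
for even metrics and by Y.~Wang \cite{W} in general. Our conjugation
\eqref{conj} is of the kind used in \cite{Va}. The first multiplier in Lemma
\ref{lem:energy} is Rellich's, and is a stationary counterpart of the weighted
multipliers of Dafermos--Rodnianski \cite{DR}. The argument by contradiction in
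Lemma \ref{lem:nt} follows Burq \cite{B}.

\subsection{Small data global existence and the Strauss conjecture}
Let $F_p\in C^1(\R)$ satisfy $|F_p(u)|+|u||F_p'(u)|\le C|u|^p$. In Euclidean
space small solutions can blow up if $p$ is below the Strauss exponent. On
hyperbolic space there is no such threshold; see \cite{SSW}. The estimates above
give the corresponding result \cite[Theorem 1.3]{SSWZ} under (A).

\begin{theorem}\label{thm:gwp}
Assume {\rm(A)}. Let $1<p<1+\frac4{n-1}$,
$\mu>\frac{n+1}2(\frac12-\frac1{p+1})$ and
$(u_0,u_1)\in H^\mu\times H^{\mu-1}$. For all sufficiently small $\nu>0$, the
problem
\[
(\partial_t^2+H)u=F_p(u),\qquad u(0)=\nu u_0,\quad\partial_tu(0)=\nu u_1
\]
has a global solution $u\in L^{p+1}(\R\times M^\circ)$.
\end{theorem}

\emph{Notation.} We write $\ang\lambda=(1+|\lambda|^2)^{1/2}$. Lebesgue norms and
balls refer to $g$, whereas $|\nabla v|$ refers to $\hat g$. The volume forms
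satisfy $d\hat g=x^ndg$. A prime on an exponent denotes its conjugate.

\emph{Organization of this paper.} Section \ref{sec:res} proves \eqref{key}.
Section \ref{sec:disp} derives the dispersive estimate and carries out the
summation in time. The three theorems are deduced in Sections \ref{sec:h},
\ref{sec:ih} and \ref{sec:gwp}.

\section{The resolvent}\label{sec:res}

The following is due to Mazzeo--Melrose \cite{MM} and Mazzeo \cite{M}; see
\cite[Theorem 1.1 and Section 3.3]{G} for this formulation. It gives no bound as
$|\lambda|\to\infty$.

\begin{proposition}\label{prop:MM}
On any asymptotically hyperbolic manifold, $x^{1/8}R(\lambda)x^{1/8}$ continues
to $\Im\lambda>-1/8$ as a meromorphic family of bounded operators on $L^2$, with
no poles in $\R\setminus\{0\}$. If $\lambda$ is not a pole and
$f\in C_c^\infty(M^\circ)$, then
$R(\lambda)f\in x^{\rho-i\lambda}C^\infty(M)$.
\end{proposition}

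By (A), there are no real poles at all. In this section $\lambda$ is not a pole,
$|\Im\lambda|\le1/16$, $f\in C_c^\infty(M^\circ)$ and $u=R(\lambda)f$. Define
$v,w\in C^\infty(M)$ by
\[
u=x^\zeta v,\qquad f=-x^{\zeta+1}w,\qquad\zeta=\rho-i\lambda.
\]
In the collar, $\Delta_g=x^2\Delta_{\hat g}-(n-2)x\partial_x$, so the equation
$(H-\lambda^2)u=f$ becomes
\begin{equation}\label{conj}
x\Delta_{\hat g}v+(1-2i\lambda)\partial_xv+\zeta\gamma v=w,
\end{equation}
where $\gamma=\operatorname{div}_{\hat g}\partial_x$ is smooth up to
$\partial M$. We use the norm $\|v\|_*^2=\int_M|v|^2x^{1/2}\,d\hat g$, for which
\begin{equation}\label{dict}
\|v\|_*=\|x^{3/4-\Im\lambda}u\|_{L^2},\qquad
\|w\|_*=\|x^{-1/4-\Im\lambda}f\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $E=\|w\|_*+\ang\lambda\|v\|_*$. Uniformly in $\lambda$ and $f$,
\begin{equation}\label{energy}
\|\nabla v\|_*\lesssim E,\qquad
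|\Re\lambda|\,\|x^{-1/2}v\|_*^2\lesssim E\,\|v\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=x^{1/2}\theta(x)$, where $0\le\theta\in C_c^\infty([0,x_1))$ equals
$1$ near $0$. Integrals are with respect to $d\hat g$. There are no boundary
terms below, because $v$ is smooth on $M$ and $\omega(0)=0$.

We have $2\Re\ang{\nabla v,\nabla\partial_x\bar v}
=\partial_x|\nabla v|^2+O(|\nabla v|^2)$, so two integrations by parts give
\[
2\Re\int x\omega\,\Delta_{\hat g}v\,\partial_x\bar v
=\int(x\omega)'\big(|\nabla v|^2-2|\partial_xv|^2\big)
+O\big(\|x^{1/2}\nabla v\|_*^2\big).
\]
Here $(x\omega)'=\frac32\omega+O(x^{3/2})$. Multiplying \eqref{conj} by
$2\omega\,\partial_x\bar v$ and taking real parts, we therefore get
\[
\int\omega\Big(\frac32|\nabla v|^2-(1-4\Im\lambda)|\partial_xv|^2\Big)
\lesssim\|x^{1/2}\nabla v\|_*^2+E\|\nabla v\|_*.
\]
The left side is at least $\frac14\int\omega|\nabla v|^2$, and
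$x^{1/2}-\omega=O(x^{3/2})$ on $M$. Thus
\[
\|\nabla v\|_*^2\lesssim\|x^{1/2}\nabla v\|_*^2+E^2.
\]
For a small fixed $\delta$, the contribution of $\{x<\delta\}$ to the first term
on the right is absorbed by the left side. The contribution of the compact set
$\{x\ge\delta\}$ is $O(E^2)$ by the interior estimate obtained on pairing
$(H-\lambda^2)u=f$ with $\psi^2\bar u$, $\psi\in C_c^\infty(M^\circ)$. This
proves the first inequality.

Next multiply \eqref{conj} by $\omega\bar v$, integrate the first term by parts,
and take imaginary parts. The term $\int x\omega|\nabla v|^2$ is real and drops
out, leaving
\[
\Big|\Re\lambda\int\omega\,\partial_x|v|^2\Big|
\lesssim(\|\nabla v\|_*+E)\|v\|_*\lesssim E\|v\|_*.
\]
The second inequality follows, since
\[
-\int\omega\,\partial_x|v|^2=\int(\omega'+\gamma\omega)|v|^2
=\tfrac12\|x^{-1/2}v\|_*^2+O(\|v\|_*^2).\qedhere
\]
\end{proof}

We now remove the term $\ang\lambda\|v\|_*$ from $E$. This is the only place
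where non-trapping is used.

\begin{lemma}\label{lem:nt}
There is $c\in(0,1/16)$ such that, for $|\Im\lambda|<c$,
\begin{equation}\label{H1}
\|\nabla v\|_*+\ang\lambda\|v\|_*\lesssim\|w\|_*.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:energy} it suffices to bound $\ang\lambda\|v\|_*$. If this
fails for every $c$, there are $\lambda_k$ and $f_k$ with
\[
\Im\lambda_k\to0,\qquad\|v_k\|_*=1,\qquad\|w_k\|_*=o(\ang{\lambda_k}).
\]
If a subsequence of $\lambda_k$ converged, its limit would be real and hence not
a pole. Then \eqref{dict} and Proposition \ref{prop:MM} would give
\[
1\lesssim\|x^{1/8}u_k\|_{L^2}\lesssim\|x^{-1/8}f_k\|_{L^2}
\lesssim\|w_k\|_*\to0.
\]
So $|\Re\lambda_k|\to\infty$. Complex conjugation replaces $\lambda$ by
$-\bar\lambda$, so we may assume $\hbar_k=1/\Re\lambda_k\to0^+$.

By \eqref{dict}, $u_k$ is bounded in $L^2_{\rm loc}(M^\circ)$, and
$(-\hbar_k^2\Delta_g-1)u_k=o(\hbar_k)$ in that space. A subsequence therefore
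has a defect measure $\mathfrak m$: a nonnegative Radon measure on
$S^*M^\circ$, invariant under the geodesic flow $\varphi_t$, such that
\[
\int\psi|Qu_k|^2\,dg\to\int\psi|\sigma(Q)|^2\,d\mathfrak m
\]
for $\psi\in C_c^\infty(M^\circ)$ and semiclassical differential operators $Q$
of order at most one, with principal symbol $\sigma(Q)$. See
\cite[Theorems 5.2--5.4]{Z}; no mass is lost at fibre infinity because
$\hbar_k^2\Delta_gu_k$ is bounded in $L^2_{\rm loc}$.

The second inequality in \eqref{energy} gives $\|x^{-1/2}v_k\|_*\lesssim1$. So
at least half of $\|v_k\|_*^2=1$ comes from a fixed compact subset of $M^\circ$,
and $\mathfrak m\ne0$. The first inequality gives
\[
\int_{x<x_1}x^{-1/2-2\Im\lambda_k}|\hbar_k(x\partial_x-\zeta_k)u_k|^2\,dg
\le\hbar_k^2\|\nabla v_k\|_*^2\lesssim1.
\]
Now $\hbar_k\zeta_k\to-i$, and $\hbar x\partial_x$ has symbol $i\dot x/x$, where
the dot denotes the derivative along the geodesic flow. Hence
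\[
\int\Phi\,d\mathfrak m<\infty,\qquad
\Phi=\one_{\{x<x_1\}}\,x^{-1/2}(1+\dot x/x)^2.
\]

Let $y$ be the variable on $\partial M$. By \eqref{metric}, along any geodesic
\[
\frac{d^2}{dt^2}\log x=-x^{-2}\Big(h-\frac x2\partial_xh\Big)(\dot y,\dot y)\le0
\]
when $x$ is small. By non-trapping, $\log x\to-\infty$ as $t\to-\infty$, so
concavity forces $\dot x>0$ for all sufficiently negative $t$. Thus
$\Phi\circ\varphi_t\to\infty$ at every point of $S^*M^\circ$ as $t\to-\infty$.
But $\int\Phi\circ\varphi_t\,d\mathfrak m=\int\Phi\,d\mathfrak m<\infty$, so
Fatou's lemma gives $\mathfrak m=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f,\tilde f\in C_c^\infty(M^\circ)$ each be supported in a unit ball. Then
$\kappa(\lambda)=\int(R(\lambda)f)\tilde f\,dg$ is holomorphic for
$|\Im\lambda|<c$, and there
\[
|\kappa(\lambda)|\le C\|f\|_{L^2}\|\tilde f\|_{L^2},
\]
with $C$ independent of $\lambda$ and of the two balls.
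\end{proposition}

\begin{proof}
Let $f$ be supported in $B'$ and $\tilde f$ in $B$, and let $x_{B'}$ and $x_B$
be the values of $x$ at the centres. The function $\kappa$ is symmetric in $f$
and $\tilde f$ for $\Im\lambda>0$, and hence everywhere. So we may assume
$x_B\le x_{B'}$.

Since $|d\log x|_g$ is bounded, $x\sim x_B$ on $B$, and $B$ has
$\hat g$-diameter $O(x_B)$. We claim that
\begin{equation}\label{hardy}
\|\one_Bv\|_*\lesssim x_B\big(\|\nabla v\|_*+\|v\|_*\big).
\end{equation}
Only small $x_B$ need be considered. Take collar coordinates $(x,y)$ from a
fixed finite atlas, translated so that the centre of $B$ is $(x_B,0)$. Then
$\varrho=|(x,y)|\lesssim x_B$ on $B$. In polar coordinates the radial part of
$x^{1/2}dx\,dy$ is $\varrho^{n-1/2}d\varrho$. Multiply $v$ by a fixed cutoff
equal to $1$ near the origin, and call the product $V$. On each ray, Hardy's
inequality reads
\[
\int_0^\infty\frac{|V|^2}{\varrho^2}\,\varrho^{n-1/2}d\varrho
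\le\frac4{(n-3/2)^2}\int_0^\infty|\partial_\varrho V|^2\varrho^{n-1/2}d\varrho.
\]
Integration over the rays proves \eqref{hardy}. (The weight $x^{1/2}$ was chosen
so that this step includes $n=2$.)

By \eqref{dict}, \eqref{hardy} and \eqref{H1},
\[
x_B^{3/4-\Im\lambda}\|u\|_{L^2(B)}\lesssim x_B\|w\|_*
\lesssim x_B\,x_{B'}^{-1/4-\Im\lambda}\|f\|_{L^2}.
\]
Therefore
\[
\|R(\lambda)f\|_{L^2(B)}\lesssim(x_B/x_{B'})^{1/4+\Im\lambda}\|f\|_{L^2}
\le\|f\|_{L^2}.
\]
This bounds $\kappa$ away from a discrete set, so its singularities in the strip
are removable.
\end{proof}

\section{Dispersive estimate and high frequency Strichartz estimate}
\label{sec:disp}

From now on we use only Proposition \ref{prop:key}, bounded geometry, and the
fact that $H\ge0$ has no eigenvalues. Write
\[
W_0(t)=\cos tP,\qquad W_1(t)=\frac{\sin tP}P.
\]

\subsection{A dispersive estimate with loss}

\begin{proposition}\label{prop:disp}
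Let $r,\tilde r\in(2,\infty]$ and $L\ge1$. Let $m$ be smooth, even and supported
in $[-L,L]$, with $|m^{(l)}|\le C_l$ for all $l\ge0$. Then for $\sigma=0,1$ and
every $N$,
\begin{equation}\label{disp}
\|W_\sigma(t)m(P)\|_{L^{\tilde r'}\to L^r}\le CL^{4n+2}\ang t^{-N},
\end{equation}
where $C$ depends only on $g$, $N$, $r$, $\tilde r$ and the $C_l$.
\end{proposition}

\begin{proof}
Let $f,\tilde f,\kappa$ be as in Proposition \ref{prop:key}. By Cauchy's
estimates, each derivative of $\kappa$ is $O(\|f\|_{L^2}\|\tilde f\|_{L^2})$ on
$\R$. For even $\phi\in C_c^\infty(\R)$, Stone's formula is
\[
\int(\phi(P)f)\tilde f\,dg
=\frac1{\pi i}\int_\R\phi(\lambda)\kappa(\lambda)\lambda\,d\lambda.
\]
Put $A=W_\sigma(t)m(P)$ and take $\phi(P)=H^lA$ with $0\le l\le2n$. Then
$\lambda\phi(\lambda)$ is $\lambda^{2l+1}m(\lambda)\cos t\lambda$ or
$\lambda^{2l}m(\lambda)\sin t\lambda$. Integration by parts gives
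\[
\|\one_BH^lA\one_{B'}\|_{L^2\to L^2}\lesssim L^{4n+2}\ang t^{-N}
\]
for all unit balls $B,B'$. By bounded geometry, elliptic regularity and Sobolev
embedding,
\[
|u(z)|\lesssim\sum_{l=0}^n\|H^lu\|_{L^2(B(z,1))}
\]
uniformly in $z$. Applying this in each variable of the kernel of $A$ bounds the
kernel by $CL^{4n+2}\ang t^{-N}$. This is \eqref{disp} for $r=\tilde r=\infty$.

Since $H^n\subset L^2\cap L^\infty$, the spectral theorem gives
$\|A\|_{L^{\tilde r_0'}\to L^{r_0}}\lesssim L^{2n}\ang t$ for all
$r_0,\tilde r_0\in[2,\infty]$. Take $r_0=(1-\vartheta)r$ and
$\tilde r_0=(1-\vartheta)\tilde r$ with $\vartheta>0$ small. The Riesz--Thorin
theorem then gives
$\|A\|_{L^{\tilde r'}\to L^r}\lesssim L^{4n+2}\ang t^{1-\vartheta N}$, and $N$
is arbitrary.
\end{proof}

\subsection{Unit time intervals}
We use the following classical result \cite{Kap,MSS}; see also \cite{T3}. Let
$G$ be a smooth metric on $\R^n$, Euclidean outside the unit ball, and let $q>2$
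and $r<\infty$ satisfy \eqref{adm}. Then solutions of
$(\partial_t^2-\Delta_G)u=0$ obey
\begin{equation}\label{classical}
\|u\|_{L^q([0,1];L^r(\R^n))}
\le C\big(\|u(0)\|_{H^{s_w}}+\|\partial_tu(0)\|_{H^{s_w-1}}\big),
\end{equation}
with $C$ controlled by the ellipticity constant and finitely many derivatives of
$G$.

\begin{lemma}\label{lem:local}
For every admissible $(q,r,\mu)$ and every unit interval $J$,
\[
\|e^{\pm itP}f\|_{L^q(J;L^r)}\lesssim\|f\|_{H^\mu}.
\]
\end{lemma}

\begin{proof}
By unitarity it suffices to treat a short interval $[0,t_0]$. First let $q,r$ be
as in \eqref{classical}. By Duhamel's formula, that estimate persists when
$\Delta_G$ is replaced by $\Delta_G+\rho^2$. Split the data $(f,\pm iPf)$ by a
uniform partition of unity $\{\psi_\alpha\}$ subordinate to small normal
coordinate balls. By finite propagation speed, the resulting solutions
$u_\alpha$ stay in the doubled balls, which have bounded overlap. As $q,r\ge2$,
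Minkowski's inequality and \eqref{classical} give
\begin{align*}
\|e^{\pm itP}f\|_{L^qL^r}^2&\lesssim\sum_\alpha\|u_\alpha\|_{L^qL^r}^2\\
&\lesssim\sum_\alpha\big(\|\psi_\alpha f\|_{H^{s_w}}^2
+\|\psi_\alpha Pf\|_{H^{s_w-1}}^2\big)\lesssim\|f\|_{H^{s_w}}^2.
\end{align*}
The last step is the localization of Sobolev norms in bounded geometry
\cite[Chapter 7]{Tr}.

If $r<\infty$ and \eqref{adm} fails, use H\"older's inequality in $t$ to raise
$q$ until equality holds in \eqref{adm}, where $s_w=s_e$. If $q=2$, first raise
$q$ slightly, which preserves admissibility. If $r=\infty$, use
$\|f\|_{L^\infty}\lesssim\|(1-\Delta_g)^{n/r_1}f\|_{L^{r_1}}$, with
$r_1<\infty$ so large that $(q,r_1,\mu-2n/r_1)$ is admissible.
\end{proof}

\subsection{Summation in time}

\begin{proposition}\label{prop:high}
Let $(q,r,\mu)$ and $(\tilde q,\tilde r,\tilde\mu)$ be admissible. Let $b$ be
smooth and even, vanish on $[-\frac12,\frac12]$, and satisfy
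$|b^{(l)}(\lambda)|\le C_l\ang\lambda^{-\mu-\tilde\mu}$ for all $l\ge0$. Then
\[
T_bF(t)=\int_{\tau<t}e^{\pm i(t-\tau)P}b(P)F(\tau)\,d\tau
\]
is bounded from $L^{\tilde q'}(\R;L^{\tilde r'})$ to $L^q(\R;L^r)$.
\end{proposition}

\begin{proof}
Use a smooth dyadic partition of unity to write $b=\sum_{j\ge0}b_j$, with $b_j$
even and supported in $2^{j-1}\le|\lambda|\le2^{j+1}$. For $k\ge0$ let $a_{j,k}$
be the norm of $\one_{[k,k+1]}T_{b_j}\one_{[0,1]}$ from
$L^{\tilde q'}L^{\tilde r'}$ to $L^qL^r$, the cutoffs being in time. The
operator $T_{b_j}$ commutes with time translations, and $\tilde q'\le2\le q$. So
Young's inequality for sequences gives
\[
\|T_b\|\le\sum_{j,k\ge0}a_{j,k}.
\]

Choose $\delta>0$ and $q_1\ge q$, $q_1>2$, such that $(q_1,r,\mu-2\delta)$ is
admissible. Without the restriction $\tau<t$, the operator defining $a_{j,k}$
sends $F$ to
\[
\big(e^{\pm itP}\ang P^{2\delta-\mu}\big)
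\big(\ang P^{\mu+\tilde\mu-2\delta}b_j(P)\big)
\int_0^1\ang P^{-\tilde\mu}e^{\mp i\tau P}F(\tau)\,d\tau.
\]
By Lemma \ref{lem:local} and its dual, it has norm $O(2^{-2\delta j})$ as a map
into $L^{q_1}([k,k+1];L^r)$. The restriction $\tau<t$ matters only for $k=0$.
Since $q_1>\tilde q'$, the Christ--Kiselev lemma \cite{CK} says that imposing it
increases the norm by at most a constant factor. H\"older's inequality in $t$
now gives
\[
a_{j,k}\lesssim2^{-2\delta j}.
\]

On the other hand,
$e^{\pm itP}b_j(P)=W_0(t)b_j(P)\pm iW_1(t)Pb_j(P)$. Proposition \ref{prop:disp},
applied to $m=b_j$ and $m=2^{-j}|\lambda|b_j$, gives
\[
a_{j,k}\lesssim2^{(4n+3)j}\ang k^{-N}.
\]
Use the first bound for $k\le2^{\delta j}$ and the second for $k>2^{\delta j}$.
For large $N$,
\[
\sum_{k\ge0}a_{j,k}\lesssim2^{-\delta j}+2^{(4n+3)j}2^{-(N-1)\delta j}
\lesssim2^{-\delta j},
\]
which is summable in $j$.
\end{proof}

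\section{Homogeneous Strichartz estimates}\label{sec:h}

We prove Theorem \ref{thm:h}. The solution is $u=W_0(t)u_0+W_1(t)u_1$.

For the high frequencies, let $Tf=e^{\pm itP}(1-\chi)(P)\ang P^{-\mu}f$. Then
$TT^*=T_b+T_b^*$ with $b=(1-\chi)^2\ang\lambda^{-2\mu}$. By Proposition
\ref{prop:high}, $T$ is bounded from $L^2$ to $L^qL^r$. Apply this to
$\ang P^\mu u_0$ and to $\ang P^\mu P^{-1}\one_{[1,\infty)}(P)u_1$ to get the
required bound for $(1-\chi)(P)u$.

For the low frequencies it suffices to show that
\begin{equation}\label{low}
\|W_\sigma(t)\chi(P)f\|_{L^q([0,\infty);L^r)}\lesssim\|f\|_{L^2},
\qquad\sigma=0,1.
\end{equation}
Indeed, we may then take $f=\one_{[0,2]}(P)u_\sigma$ and use parity in $t$. The
$TT^*$ operator for \eqref{low} has kernel $W_\sigma(t)W_\sigma(\tau)\chi^2(P)$.
For $t,\tau\ge0$,
\begin{align*}
2W_0(t)W_0(\tau)&=W_0(t-\tau)+W_0(t+\tau),\\
2W_1(t)W_1(\tau)&=\int_{|t-\tau|}^{t+\tau}W_1(s)\,ds.
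\end{align*}
By Proposition \ref{prop:disp} with $m=\chi^2$, both kernels have
$L^{r'}\to L^r$ norm $O(\ang{t-\tau}^{-2})$. Young's inequality gives
\eqref{low}. \qed

\section{Inhomogeneous Strichartz estimates}\label{sec:ih}

We prove Theorem \ref{thm:ih}. Recall that $a=\mu+\tilde\mu-1$. If $m$ is smooth
and even with $|m^{(l)}(\lambda)|\le C_l\ang\lambda^{-a}$ for all $l\ge0$, then
\begin{equation}\label{mult}
\Big\|\int_{\tau<t}W_1(t-\tau)m(P)G(\tau)\,d\tau\Big\|_{L^qL^r}
\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}}.
\end{equation}
For the part $\chi m$ this follows from Proposition \ref{prop:disp} and Young's
inequality. For the part $(1-\chi)m$ it is Proposition \ref{prop:high} with
$b=(1-\chi)m/|\lambda|$.

By time reversal we need only consider $t\ge0$. Set $F=0$ outside
$I\cap[0,\infty)$, so that $u(t)=\int_{\tau<t}W_1(t-\tau)F(\tau)\,d\tau$. With
$m_0(\lambda)=\chi(\lambda/2)$ and
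$m_1(\lambda)=(1-\chi(2\lambda))|\lambda|^{-a}$, we have
\[
F=m_0(P)\big[\chi(P)F\big]+m_1(P)\big[(1-\chi)(P)P^aF\big].
\]
Applying \eqref{mult} to each term proves \eqref{ih1}. The choice
$m(\lambda)=(1+\rho^2+\lambda^2)^{-a/2}$ and $G=(1-\Delta_g)^{a/2}F$ proves
\eqref{ih2}. \qed

\section{Proof of Theorem \ref{thm:gwp}}\label{sec:gwp}

This is the usual contraction argument, as in \cite{SSW,SSWZ}. Take $q=r=p+1$.
The condition $p<1+\frac4{n-1}$ says that $s_e<\frac12$, and then
$s_w=2s_e-\frac12<s_e$. Hence $(p+1,p+1,\mu)$ and $(p+1,p+1,\frac12)$ are
admissible. On $X=L^{p+1}(\R\times M^\circ)$ define
\[
\mathcal Tu=\nu W_0(t)u_0+\nu W_1(t)u_1+\int_0^tW_1(t-\tau)F_p(u(\tau))\,d\tau.
\]
Apply Theorem \ref{thm:h} with the first triple, and \eqref{ih2} with two copies
of the second, so that $a=0$. With H\"older's inequality this gives
\[
\|\mathcal Tu\|_X\le C\nu+C\|u\|_X^p,\qquad
\|\mathcal Tu-\mathcal Tv\|_X\le C(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_X.
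\]
For small $\nu$, the map $\mathcal T$ is thus a contraction of the ball
$\{\|u\|_X\le2C\nu\}$. Its fixed point is the required solution. \qed

\end{document}
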